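# Fredholm stability on quasi-Banach interpolation scales by one diagram chase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Mitrea proved that on an interpolation scale of quasi-Banach spaces, surjectivity, boundedness below, the Fredholm property and the index are stable under small changes of the parameter. We deduce all of these from one short diagram chase and a geometric series. The proof needs no Auerbach bases and no renorming. It also removes the "intersection property" from the hypotheses.

## 1. The theorem

We use the setting of Kalton and Mitrea [KM, §2]. Let $U$ be a locally compact Hausdorff space, and let $\delta:U\times U\to\mathbb C$ be continuous and vanish exactly on the diagonal.

A *function space* is a complex quasi-Banach space $\mathcal F$ of functions from $U$ into a Hausdorff topological vector space, with continuous point evaluations. Its *fibre* at $u\in U$ is
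$$X_u=\{f(u):f\in\mathcal F\},\qquad \|x\|=\inf\{\|f\|:f(u)=x\}.$$
The fibre is the quotient of $\mathcal F$ by a closed subspace. It is therefore a quasi-Banach space, and it inherits the inequality $\|x+y\|\le\rho(\|x\|+\|y\|)$ from $\mathcal F$. A value $f(u)$ is always measured in the fibre at $u$.

The space $\mathcal F$ is *admissible*, and its fibres form an *interpolation scale*, if every compact $K\subset U$ has a constant $D_K$ with the following property.

> **(D)** If $w\in K$, $f\in\mathcal F$ and $f(w)=0$, then $f/\delta(\cdot,w)$ extends to an element of $\mathcal F$ of quasi-norm at most $D_K\|f\|$.

Let $\mathcal G$ be a second function space, with fibres $Y_u$. Linear maps $T_u:X_u\to Y_u$ form an *interpolating family* if $(Tf)(u)=T_uf(u)$ defines a bounded operator $T:\mathcal F\to\mathcal G$. Then $\|T_u\|\le\|T\|$.

Call an operator *$c$-open* if every $y$ in its range has a preimage of quasi-norm at most $c\|y\|$. An operator is *Fredholm* if its kernel is finite-dimensional and its range is closed and of finite codimension.

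**Theorem.** *Let $T:\mathcal F\to\mathcal G$ be an interpolating family between admissible spaces, and let $w\in U$.*

**(a)** *If $T_w$ is onto, there is $C$ such that $T_z$ is onto and $C$-open for all $z$ near $w$.*

**(b)** *If $T_w$ is bounded below, there is $C$ such that $\|x\|\le C\|T_zx\|$ for all $z$ near $w$ and all $x\in X_z$.*

**(c)** *If $T_w$ is Fredholm, then for all $z$ near $w$ the operator $T_z$ is Fredholm, and for some integer $k(z)\ge0$,*
$$\dim\ker T_z=\dim\ker T_w-k(z),\qquad \dim\operatorname{coker}T_z=\dim\operatorname{coker}T_w-k(z).$$
*In particular, the index is constant near $w$ and neither dimension increases.*

**(d)** *Suppose that $U$ is connected and that each $T_z$ is onto or bounded below. If one $T_z$ is an isomorphism, then all are.*

Part (c) contains the main result of [KM], Theorem 2.9. Parts (a) and (b) are its Theorems 2.3 and 2.5, and together they give Theorem 2.7 on the stability of invertibility. Part (d) contains Theorem 2.10.

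The only theorem we quote is the **open mapping theorem** [KPR, Ch. 1]: a bounded operator between quasi-Banach spaces with closed range is $c$-open for some $c$.

## 2. Earlier work and what is new

For Banach spaces, results of this kind begin with Shneiberg [S]. They were developed by Cao and Sagher [CS], Krugljak and Milman [KrM], and Förster and Günther [FG], among others; see also [AKM]. The usual Banach space tools fail in the present setting. Duals may be trivial, and a finite-dimensional kernel need not be complemented.

The simplest proof I know in the quasi-Banach generality above is the original one in [KM]. It makes three separate perturbation arguments:

1. one for surjectivity (Theorem 2.3);
2. one for lower bounds, through a comparison of the fibre quasi-norms (Lemma 2.6 and Theorem 2.5);
3. one for the dimension of the kernel of a surjection (Lemma 2.8).

The third is the most involved. It proves a one-sided inequality between kernel dimensions, and to obtain equality it needs that inequality uniformly in the base point. For this purpose it uses Auerbach bases in complex quasi-normed spaces, with quasi-norms assumed continuous. In addition, Theorems 2.9 and 2.10 of [KM] assume an *intersection property*, which provides a fixed space that is dense in every $Y_u$. An auxiliary scale is then built from a finite-dimensional subspace of it.

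The present proof is simpler in three ways.

- **One estimate replaces the three arguments.** Surjectivity, injectivity and "these vectors span the kernel" all say that a three-term sequence is exact. Lemma 1 treats any such sequence. An arbitrary basis of the single space $\ker T_w$ then suffices, and the Auerbach argument disappears.
- **The intersection property disappears.** We use only a weak consequence of (D), called (V) below. Spaces of constant functions satisfy (V), although in general they fail (D). So we may simply adjoin $\mathbb C^m$ to $\mathcal F$. Parts (c) and (d) are therefore more general than in [KM].
- **The quasi-norms are used as given.** They need not be continuous, and we do not pass to an Aoki–Rolewicz renorming. Local connectedness of $U$ is not needed either.

Several ingredients are borrowed. That exactness is an open condition is classical for complexes of fixed Banach spaces (Taylor [T]). Condition (V) says that the kernels of two evaluations have small gap, a viewpoint related to [KO] and [KrM]. Enlarging the domain to make a Fredholm operator onto, and correcting approximate kernel vectors, both occur in [KM]. Lemma 2 is the standard iteration from the proof of the open mapping theorem. It is also used in [KM], and we prove it in full.

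## 3. The diagram chase

Let $K\subset U$ be compact, let $w,z\in K$, and put
$$\varepsilon=\varepsilon(w,z)=D_K\max\{|\delta(z,w)|,\ |\delta(w,z)|\}.\tag{1}$$
Evaluating the quotient in (D) shows that a function vanishing at one of the two points is small at the other:
$$f(w)=0\ \Rightarrow\ \|f(z)\|\le\varepsilon\|f\|,\qquad\quad f(z)=0\ \Rightarrow\ \|f(w)\|\le\varepsilon\|f\|.\tag{V}$$
This is our only use of (D).

For the rest of this section, fix two points $w,z$ and a number $\varepsilon\in[0,1]$. All function spaces are assumed to satisfy (V), but need not be admissible. Let $\rho\ge1$ bound their quasi-triangle constants, and let $M$ bound the norms of the interpolating families. We write $\lesssim$ for an inequality up to a factor depending only on $\rho$, $M$ and the constant $c$ below.

Every vector $x$ in a fibre has a *lift*: a function that takes the value $x$ at that point and has quasi-norm at most $2\|x\|$.

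**Lemma 1.** *Let $\mathcal E\xrightarrow{S}\mathcal F\xrightarrow{T}\mathcal G$ be interpolating families, with fibres $E_u,X_u,Y_u$. Suppose that $\operatorname{ran}S_w=\ker T_w$ and that $S_w$ and $T_w$ are $c$-open. Then for every $x\in X_z$ there is $v\in E_z$ with*
$$\|v\|\lesssim\|x\|,\qquad \|x-S_zv\|\lesssim\|T_zx\|+\varepsilon\|x\|.$$

*Proof.* Put $r=\|T_zx\|+\varepsilon\|x\|$, so that $r\lesssim\|x\|$. Lift $x$ to $f\in\mathcal F$ and $T_zx$ to $g\in\mathcal G$. The function $Tf-g$ vanishes at $z$, so (V) gives
$$\|T_wf(w)\|\lesssim\|g\|+\varepsilon\|Tf-g\|\lesssim r.$$
Since $T_w$ is $c$-open, lifting a small preimage gives $h\in\mathcal F$ with $T_wh(w)=T_wf(w)$ and $\|h\|\lesssim r$. Then $f(w)-h(w)\in\ker T_w=\operatorname{ran}S_w$. In the same way, there is $e\in\mathcal E$ with $S_we(w)=f(w)-h(w)$ and $\|e\|\lesssim\|x\|$.

The function $f-h-Se$ vanishes at $w$, so (V) gives
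$$\|x-S_ze(z)\|\lesssim\|h\|+\varepsilon\|f-h-Se\|\lesssim r.$$
Take $v=e(z)$. ∎

**Lemma 2.** *Let $L:E\to X$ be a bounded operator from a quasi-Banach space with constant $\rho$ to a quasi-normed space. Suppose that for each $x\in X$ there is $v\in E$ with $\|v\|\le C\|x\|$ and $\|x-Lv\|\le\|x\|/(2\rho)$. Then $L$ is onto and $2\rho^2C$-open.*

*Proof.* Start with $x_0=x$. Choose $v_k$ for $x_k$ by the hypothesis, and put $x_{k+1}=x_k-Lv_k$. Then $\|x_k\|\le(2\rho)^{-k}\|x\|$, and
$$\Big\|\sum_{k=j}^{l}v_k\Big\|\le\sum_{k=j}^{l}\rho^{k+1}\|v_k\|\le2^{1-j}\rho C\|x\|.$$
So $v=\sum_{k\ge0} v_k$ converges, $Lv=x$, and $\|v\|\le2\rho^2C\|x\|$. ∎

**Corollary 3.** *There are $\varepsilon_0>0$ and $C$, depending only on $\rho,M,c$, such that the following holds when $\varepsilon\le\varepsilon_0$. If $T_w$ is $c$-open and onto (respectively, injective), then $T_z$ is $C$-open and onto (respectively, injective).*

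*Proof.* If $T_w$ is onto, apply Lemma 1 to $\mathcal F\to\mathcal G\to0$. For each $y\in Y_z$ it gives $x\in X_z$ with $\|x\|\lesssim\|y\|$ and $\|y-T_zx\|\lesssim\varepsilon\|y\|$. For small $\varepsilon$, Lemma 2 applies.

If $T_w$ is injective, apply Lemma 1 to $0\to\mathcal F\to\mathcal G$. It gives $\|x\|\lesssim\|T_zx\|+\varepsilon\|x\|$. For small $\varepsilon$, the last term can be absorbed on the left. ∎

## 4. Proof of the theorem

Take a compact neighbourhood $K$ of $w$ and a constant $D_K$ valid for both $\mathcal F$ and $\mathcal G$. By (1), $\varepsilon(w,z)\to0$ as $z\to w$.

### Parts (a) and (b)

In both cases $T_w$ is $c$-open for some $c$, so Corollary 3 applies.

### Part (c)

Choose $f_1,\dots,f_n\in\mathcal F$ whose values at $w$ form a basis of $\ker T_w$. Choose $g_1,\dots,g_m\in\mathcal G$ whose values at $w$ form a basis of $Y_w$ modulo $\operatorname{ran}T_w$.

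Regard $\mathbb C^n$ and $\mathbb C^m$ as spaces of constant functions, and use maximum quasi-norms on these and on direct sums. A constant function that vanishes somewhere is zero, so $\mathbb C^n$ and $\mathcal F\oplus\mathbb C^m$ satisfy (V). Define interpolating families $\mathbb C^n\xrightarrow{A}\mathcal F\oplus\mathbb C^m\xrightarrow{B}\mathcal G$ by
$$A_ua=\Big(\sum_i a_if_i(u),\,0\Big),\qquad B_u(x,b)=T_ux+\sum_j b_jg_j(u).$$
By construction,
$$0\longrightarrow\mathbb C^n\xrightarrow{A_w}X_w\oplus\mathbb C^m\xrightarrow{B_w}Y_w\longrightarrow0$$
is exact. Both maps thus have closed range, and so are $c$-open for some $c$. From now on, implied constants may depend on all these choices, but not on $z$. We take $z$ near enough to $w$ to make $\varepsilon$ as small as required.

*Step 1: moving the exact sequence to $z$.* By Corollary 3, $B_z$ is onto and $C$-open, and $\|a\|\lesssim\|A_za\|$.

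Each $Tf_i$ vanishes at $w$, so $\|T_zf_i(z)\|\lesssim\varepsilon$ by (V). Hence there are $r_i\in X_z\oplus\mathbb C^m$ with $B_zr_i=T_zf_i(z)$ and $\|r_i\|\lesssim\varepsilon$. Put $A'a=A_za-\sum_i a_ir_i$. Then
$$A':\mathbb C^n\to\ker B_z,\qquad \|A'a-A_za\|\lesssim\varepsilon\|a\|.\tag{2}$$

The map $A'$ is injective, because $\|a\|\lesssim\|A_za\|\lesssim\|A'a\|+\varepsilon\|a\|$.

It is also onto $\ker B_z$. Indeed, for $\xi\in\ker B_z$, Lemma 1 gives $a$ with $\|a\|\lesssim\|\xi\|$ and $\|\xi-A_za\|\lesssim\varepsilon\|\xi\|$. By (2), $\|\xi-A'a\|\lesssim\varepsilon\|\xi\|$, and Lemma 2 applies.

Thus $B_z$ is onto and $\dim\ker B_z=n$.

*Step 2: counting dimensions.* Let $\pi:\ker B_z\to\mathbb C^m$ be the map $(x,b)\mapsto b$, and let $k$ be its rank. Its kernel is $\ker T_z\oplus\{0\}$. The map
$$\mathbb C^m\to\operatorname{coker}T_z,\qquad b\mapsto\sum_j b_jg_j(z)+\operatorname{ran}T_z,$$
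is onto because $B_z$ is, and its kernel is $\operatorname{ran}\pi$. Therefore
$$\dim\ker T_z=n-k,\qquad\dim\operatorname{coker}T_z=m-k.$$
Finally, $\operatorname{ran}T_z$ is closed, since $B_z$ is an open surjection and $B_z^{-1}(\operatorname{ran}T_z)=X_z\oplus\operatorname{ran}\pi$ is closed. This proves (c).

### Part (d)

The set $\Omega$ of points at which the operator is an isomorphism is nonempty, and it is open by (a) and (b). Let $z\in\overline\Omega$, and now let $K$ be a compact neighbourhood of $z$.

By (a) or (b), applied at $z$, there is one $c$ such that $T_u$ is $c$-open for all $u$ near $z$. Let $\varepsilon_0\le1$ be the threshold in Corollary 3 for this $c$. Choose such a point $u\in\Omega\cap K$ with $\varepsilon(u,z)\le\varepsilon_0$. Corollary 3, applied from $u$ to $z$, shows that $z\in\Omega$. So $\Omega$ is also closed, and $\Omega=U$. ∎

**Remark.** Removing the intersection property does enlarge the class of scales covered. Let $U$ be the unit disc and $\delta(z,w)=z-w$. Let $\mathcal G$ consist of the functions $u\mapsto\varphi(u)(1,u)\in\mathbb C^2$ with $\varphi\in H^\infty$, normed by $\|\varphi\|_\infty$. By the maximum principle, (D) holds with $D_K=\max_{w\in K}(1-|w|)^{-1}$. The fibres are the lines $\mathbb C(1,u)$, whose intersection is $\{0\}$, so the intersection property fails.
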